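\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\reg}{\operatorname{reg}}
\title{Asymptotically optimal packings of Hamilton cycles\\ and perfect matchings in Dirac $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$, let $\delta_{k-1}(H)$ be its minimum codegree. Nash-Williams asked how many edge-disjoint Hamilton cycles are forced in a graph by its minimum degree, and Christofides, K\"uhn and Osthus found the asymptotic answer. In this paper, we solve the corresponding problem asymptotically for every $k\ge3$. For fixed $\delta>\frac12$, an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge\delta n$ has $(f_k(\delta)-o(1))\binom nk/n$ edge-disjoint tight Hamilton cycles, where
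\[
f_k(\delta)=\min_{0\le a<1/k}\frac{(1-a)^{k-1}(\delta-a)}{1-ka},
\]
and this constant is best possible. The same constant is optimal for packings of perfect matchings. Linear programming duality reduces the problem to a sharp inequality for the positive parts of sums of independent identically distributed random variables. We prove this inequality by induction on $k$, passing to the link of a vertex of extreme dual weight.
\end{abstract}

\noindent\emph{Keywords}: Hamilton cycle; perfect matching; packing; minimum codegree; regular subgraph; link.

\medskip
\noindent\emph{AMS 2020 subject classification}: 05C65, 05C45, 05C70, 60E15.

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} $H$ consists of a finite set $V(H)$ of vertices and a family $E(H)$ of $k$-element subsets of $V(H)$. The \emph{degree} $d_H(v)$ counts the edges through $v$, and the \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of edges containing a set of $k-1$ vertices. Let $n=|V(H)|$, and let $0\le\ell<k$ with $k-\ell$ dividing $n$. A \emph{Hamilton $\ell$-cycle} is obtained by arranging $V(H)$ on a circle and taking as edges the $n/(k-\ell)$ arcs of $k$ consecutive vertices that start at every $(k-\ell)$th position. It is a \emph{perfect matching} when $\ell=0$ and a \emph{tight Hamilton cycle} when $\ell=k-1$. A \emph{weighting} of $H$ is a function $w:E(H)\to[0,1]$, and its degree at $v$ is $d_w(v)=\sum_{e\ni v}w(e)$. Write
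\[
\reg^*(H)=\max\{r:\text{some weighting of $H$ has all degrees equal to }r\}.
\]

Dirac's condition forces many Hamilton cycles in a graph. Nash-Williams~\cite{NW} proved that it forces linearly many edge-disjoint ones, and raised the problem of finding the best bound. Christofides, K\"uhn and Osthus~\cite{CKO} showed that minimum degree $\delta n$ with $\delta>\frac12$ gives $(\delta+\sqrt{2\delta-1}-o(1))n/4$ of them, which is asymptotically optimal. Exact results for large $n$ followed in~\cite{KLO,CKLOT}. The constant comes from the densest regular spanning subgraph that the minimum degree guarantees; see Katerinis~\cite{Kat}.

For $k\ge3$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} proved that minimum codegree $(\frac12+o(1))n$ forces a tight Hamilton cycle. Under this condition, and for $\ell<k/2$, Ferber, Krivelevich and Sudakov~\cite{FKS} packed Hamilton $\ell$-cycles into an explicit positive proportion of the edges, by a reduction to bipartite graphs. Joos, K\"uhn and Sch\"ulke~\cite{JKS}, addressing a question of Glock, K\"uhn and Osthus~\cite{GKO}, proved that the number of edge-disjoint tight Hamilton cycles is asymptotically determined by the densest regular spanning subgraph of $H$. This leaves open how dense that subgraph must be. For graphs the answer rests on factor theorems, which are not available for hypergraphs, and as far as we know the optimal constant had not been found for any $k\ge3$. For $\frac1k<\delta<1$ put
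\begin{equation}\label{eq:f}
f_k(\delta)=\min_{0\le a<1/k}\frac{(1-a)^{k-1}(\delta-a)}{1-ka}.
\end{equation}
In this paper, we show that $f_k(\delta)$ is the optimal constant for all $k$.

\begin{thm}\label{thm:main}
Let $k\ge3$, $\frac12<\delta<1$ and $\gamma>0$. There is $n_0$ such that, whenever $n\ge n_0$, $0\le\ell<k$ and $(k-\ell)\mid n$, every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\delta n$ has at least
\[
\bigl(f_k(\delta)-\gamma\bigr)\frac{k-\ell}n\binom nk
\]
edge-disjoint Hamilton $\ell$-cycles. If $(k-\ell)\mid k$, and in particular for tight Hamilton cycles and for perfect matchings, $f_k(\delta)$ cannot be replaced by a larger constant.
\end{thm}

\begin{thm}\label{thm:frac}
Let $k\ge2$ and $\frac1k<\delta<1$. The minimum of $\reg^*(H)$ over all $n$-vertex $k$-graphs with $\delta_{k-1}(H)\ge\delta n$ is $(f_k(\delta)+o(1))\binom{n-1}{k-1}$ as $n\to\infty$.
\end{thm}

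The minimum in \eqref{eq:f} is attained at the smaller root of
\begin{equation}\label{eq:root}
k(k-1)a^2-k\bigl(1+(k-2)\delta\bigr)a+1-\delta=0 .
\end{equation}
For $k=2$ this gives the graph constant $f_2(\delta)=\frac12(\delta+\sqrt{2\delta-1})$. As $\delta$ decreases to $\frac12$, the values $f_2(\delta)$, $f_3(\delta)$ and $f_4(\delta)$ tend to $0.25$, about $0.459$ and about $0.480$. For fixed $\delta$ and large $k$, we have $f_k(\delta)=\delta-(1+o(1))(1-\delta)^2/(2\delta k^2)$.

The sharpness of both theorems comes from a thickened space barrier. Take a set $A$ of about $an$ vertices and all $k$-sets meeting it, and add just enough edges outside $A$ to reach minimum codegree $\delta n$. A perfect matching needs at least $n/k-|A|$ edges outside $A$, and the supply of these edges limits the packing.

The lower bounds rest on the following inequality. Here and below, $x_+=\max\{x,0\}$ and $S_i$ is the sum of $i$ independent copies of $X$.

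\begin{thm}\label{thm:ineq}
Let $k\ge2$ and $\frac1k<\delta<1$. If a real random variable $X$ takes finitely many values and $\E X\ge0$, then
\[
\frac{\E(S_k)_+}k-(1-\delta)\frac{\E(S_{k-1})_+}{k-1}\ \ge\ f_k(\delta)\,\E X .
\]
\end{thm}

Equality holds when $X$ equals $1$ with probability $1-a$ and $-(k-1)$ with probability $a$, where $a$ is the minimizer in \eqref{eq:f}. This is the dual weighting of the barrier.

Our method is adapted from the work of Liu and O~\cite{LO} on spectral thresholds for perfect matchings, which builds on~\cite{LLYZ,LY}. They take a fractional cover with a zero coordinate, restrict it to the link of that vertex, and bound the link by an inequality that is tight on the space barriers. The use of a zero coordinate, and the translation of covers into independent random variables, go back at least to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}. In the packing problem the dual variable is a signed function $y$ on the vertices. The relevant link is that of a zero of $\max y-y$, and it carries an instance of the same problem in uniformity $k-1$. We use this link repeatedly, as the vertices are added in increasing order of weight, and obtain a differential inequality along the way.

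Thresholds for a single matching lead instead to tail bounds, such as Feige's inequality~\cite{Feige}. It was recently proved by Fu et al.~\cite{Fu} from a theorem of Vlassis and Thomas~\cite{VT}; see also~\cite{Ling,MS,CSW}. Our argument does not use these results.

We refer to Schrijver~\cite{Sch} for linear programming and to Janson, \L uczak and Ruci\'nski~\cite{JLR} for the Chernoff bounds. Section~\ref{sec:tools} sets up notation and the tools. Section~\ref{sec:frac} proves Theorem~\ref{thm:ineq} and deduces a robust form of the lower bound in Theorem~\ref{thm:frac}. Section~\ref{sec:cycles} rounds the resulting weightings, checks the barrier, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:frac}. Section~\ref{sec:conc} lists some questions.

\section{Definitions and tools}\label{sec:tools}

For $y:V(H)\to\mathbb R$ and an edge $e$, put $y(e)=\sum_{v\in e}y(v)$. We write $e(H)=|E(H)|$, and for an $n$-vertex $k$-graph we set
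\[
\Delta=\frac{n^{k-1}}{(k-1)!},\qquad\text{so that}\qquad
\binom{n-1}{k-1}\le\Delta=(1+o(1))\binom{n-1}{k-1}.
\]

\begin{lem}\label{lem:dual}
Let $H$ be an $n$-vertex $k$-graph, and let real numbers $r_v$, $v\in V(H)$, satisfy
\[
\sum_vr_vy(v)\le\sum_{e\in E(H)}y(e)_+\qquad\text{for every }y:V(H)\to\mathbb R .
\]
Then $H$ has a weighting $w$ with $d_w(v)=r_v$ for all $v$, in which at most $n$ edges have weight strictly between $0$ and $1$.
\end{lem}

\begin{proof}
The degree vectors of weightings form a compact convex set. The maximum of $\sum_vd_w(v)y(v)=\sum_ew(e)y(e)$ over this set is $\sum_ey(e)_+$, so by the separation theorem the set contains $(r_v)$. Let $w$ be an extreme point of the polytope of weightings with these degrees. The edges with $0<w(e)<1$ have linearly independent incidence vectors, as otherwise $w$ could be perturbed in two opposite directions. Hence there are at most $n$ of them.
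\end{proof}

All random variables in this paper take finitely many values. Given $X$, let $\mu=\E X$, let $m$ be the largest value that $X$ takes with positive probability, and define
\[
N_i(x)=\E(x+S_i)_+\qquad(i\ge0,\ x\in\mathbb R),
\]
where $S_0=0$.

\begin{lem}\label{lem:basic}
Let $i\ge1$ and $k\ge2$.
\begin{enumerate}
\item[\rm(i)] The function $N_i$ is convex, nondecreasing and $1$-Lipschitz, and
$N_i(x)=\E N_{i-1}(x+X)\ge N_{i-1}(x+\mu)$.
\item[\rm(ii)] If $\mu\ge0$, then $N_i(0)\ge\frac12\E|X|$.
\item[\rm(iii)] If $z=x_1+\dots+x_k$, then $z_+\le\frac1{k-1}\sum_{h=1}^k(z-x_h)_+$.
\item[\rm(iv)] The function $\Gamma_k(\theta)=(k\theta-k+1)/\theta^k$ is an increasing bijection from $(0,1]$ onto $(-\infty,1]$, and $\Gamma_k'(\theta)=k(k-1)(1-\theta)/\theta^{k+1}$.
\item[\rm(v)] On $(\frac1k,1)$ the function $f_k$ is well defined and continuous, and $0<f_k(\delta)\le\delta$.
\end{enumerate}
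\end{lem}

\begin{proof}
Part (i) follows from the corresponding properties of $x_+$ and Jensen's inequality. If $\mu\ge0$, then (i) gives $N_i(0)\ge N_1(0)=\E X_+=\frac12(\E|X|+\mu)$, which proves (ii). Part (iii) holds because the numbers $z-x_h$ add up to $(k-1)z$. Part (iv) is a direct computation.

For (v), the expression in \eqref{eq:f} is positive on $[0,\frac1k)$, equals $\delta$ at $a=0$, and tends to infinity as $a\to\frac1k$. So the minimum exists and lies in $(0,\delta]$. Setting the logarithmic derivative equal to zero gives \eqref{eq:root}. As a minimum of affine functions of $\delta$, the function $f_k$ is concave, and hence continuous on the open interval.
\end{proof}

If $m>0$, then $\E(S_k)_+>0$ and $\E S_k\le\E(S_k)_+$. By Lemma~\ref{lem:basic}(iv) there is therefore a unique $\theta_k(X)\in(0,1]$ with
\begin{equation}\label{eq:theta}
\frac{\E S_k}{\E(S_k)_+}=\Gamma_k\bigl(\theta_k(X)\bigr).
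\end{equation}
It equals $1$ exactly when $X\ge0$, and it does not change when $X$ is multiplied by a positive constant. If $X$ equals $1$ with probability $\theta$ and $-(k-1)$ otherwise, then $\theta_k(X)=\theta$. Thus $\theta_k(X)$ selects the barrier with which $X$ is to be compared.

The passage from regular subgraphs to Hamilton cycles uses the following result.

\begin{thm}[Joos, K\"uhn and Sch\"ulke~\cite{JKS}]\label{thm:JKS}
For all $k\ge2$ and $\varepsilon>0$ there is $n_0$ such that the following holds. If $H$ is a $k$-graph on $n\ge n_0$ vertices with $\delta_{k-1}(H)\ge(\frac12+\varepsilon)n$, and $H$ has a spanning subgraph in which every vertex has degree $kr$ for an integer $r$, then $H$ has at least $(1-\varepsilon)r$ edge-disjoint tight Hamilton cycles.
\end{thm}

\section{Fractional regularity}\label{sec:frac}

Theorem~\ref{thm:ineq} will follow from part (ii) of the next lemma. Part (i) is needed to make the induction work, and it is stated for means of either sign.

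\begin{lem}\label{lem:main}
Let $k\ge2$ and $j=k-1$. Let $X$ be a random variable with $m>0$, and put $\theta=\theta_k(X)$. Then
\begin{enumerate}
\item[\rm(i)] $N_j(m)-N_j(0)\ge m\theta^j$;
\item[\rm(ii)] if $\mu>0$, then $N_k(0)-N_j(0)\ge\mu\theta^j$.
\end{enumerate}
\end{lem}

We first record what the induction hypothesis says about the link of the largest value. Fixing one summand of $S_k$ at $m$ and sharing it among the other $j$ summands produces the variable $X+m/j$.

\begin{lem}\label{lem:link}
Let $k\ge2$ and $j=k-1$, and suppose that either $k=2$ or Lemma~\ref{lem:main} holds with $k-1$ in place of $k$. For every $X$ with $m>0$ there is $q\in(0,1]$ such that
\begin{enumerate}
\item[\rm(a)] $N_{j-1}(2m)-N_{j-1}(m)\ge qm$;
\item[\rm(b)] if $\mu>0$, then $N_j(m)-N_{j-1}(m)\ge q\mu$;
\item[\rm(c)] $q\bigl(N_j(m)-\theta^j(m+j\mu)\bigr)\ge j(1-\theta)\theta^{j-1}N_j(m)$ for every $\theta\in(0,1)$.
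\end{enumerate}
\end{lem}

\begin{proof}
If $j=1$, take $q=1$. Then (a) is an equality, while (b) and (c) both follow from $N_1(m)\ge m+\mu$.

Let $j\ge2$, and put $X'=X+m/j$, $v=\theta_j(X')$ and $q=v^{j-1}$. The variable $X'$ has largest value $m+m/j$ and mean $\mu+m/j$. Sums of $j$ and of $j-1$ copies of $X'$ are distributed as $m+S_j$ and $m-m/j+S_{j-1}$, respectively.

Lemma~\ref{lem:main}(i) for $X'$ says that the chord of $N_{j-1}$ over $[m-m/j,2m]$ has slope at least $q$. By convexity, so does the chord over $[m,2m]$. This is (a).

If $\mu>0$, then Lemma~\ref{lem:main}(ii) for $X'$ and Lemma~\ref{lem:basic}(i) give
\[
N_j(m)-N_{j-1}(m-m/j)\ge(\mu+m/j)q,\qquad N_j(m)-N_{j-1}(m+\mu)\ge0 .
\]
Put $\lambda=\mu/(\mu+m/j)$, so that $m=\lambda(m-m/j)+(1-\lambda)(m+\mu)$. Combining the two inequalities with coefficients $\lambda$ and $1-\lambda$, and using the convexity of $N_{j-1}$, gives (b).

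Finally, \eqref{eq:theta} for $X'$ reads $m+j\mu=N_j(m)(jv-j+1)/v^j$. Hence
\[
q\bigl(N_j(m)-\theta^j(m+j\mu)\bigr)=\frac{N_j(m)}v\bigl(v^j+(j-1)\theta^j-j\theta^jv\bigr).
\]
By the inequality of arithmetic and geometric means, $v^j+(j-1)\theta^j\ge j\theta^{j-1}v$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $k$. Lemma~\ref{lem:link} is available both for $k=2$ and in the inductive step, so we treat these together. If $X\ge0$, then $\theta=1$ and both assertions are equalities. Assume therefore that $X$ takes a negative value. All quantities in the lemma vary continuously when a constant is added to $X$. So we may also assume that no sum of $k$ values of $X$, with repetitions allowed, is zero. In particular $0$ is not a value of $X$.

\medskip\noindent\emph{A path of distributions.}
Let $Q(t)=\min\{x:\Pr(X\le x)\ge t\}$ and $t_0=\Pr(X<0)$. For $t_0<t\le1$, let $X^{(t)}=Q(tU)$, where $U$ is uniform on $(0,1]$. Thus $X^{(t)}$ is $X$ conditioned on the lowest fraction $t$ of its mass, and $X^{(1)}$ is distributed as $X$. The variable $X^{(t)}$ takes a negative value, and its largest value is $Q(t)>0$.

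From now on $m$, $\mu$, $N_i$ and $\theta$ refer to $X^{(t)}$ and are functions of $t$; note that $0<\theta<1$. Put
\[
G=N_k(0),\qquad D=G-N_j(0),\qquad s=\frac{N_j(m)-N_j(0)}m\in[0,1],
\]
and put $P=D/\mu$ when $\mu>0$. Define
\[
\varphi(t)=
\begin{cases}
\theta^j-s,&\mu\le0,\\
\theta^j-\min\{s,P\},&\mu>0.
\end{cases}
\]
The lemma asserts that $\varphi(1)\le0$. Suppose that $\varphi(1)>0$.

\medskip\noindent\emph{The function $\varphi$ attains its maximum.}
The functions $\mu$, $G$, $D$ and $\theta$ are continuous on $(t_0,1]$. The step function $m=Q(t)$ is nondecreasing and continuous from the left. Since $N_j$ is convex, its chord slope over $[0,m]$ is nondecreasing in $m$. Hence $s$ is continuous from the left and can only jump upwards.

Consider a time at which $\mu=0$, and let $x_0<0$ be the least value of $X$. Change the entries of the $k$-tuple $(x_0,\dots,x_0)$ to $m$ one at a time. The sum passes from negative to positive and is never zero, so $S_j$ has a value $z$ with $z+x_0<0<z+m$. Jensen's inequality $\E(z+X^{(t)})_+\ge z_+$ is strict for this $z$, and therefore $D>0$. It follows that $\varphi=\theta^j-s$ in a neighbourhood of such a time. Thus $\varphi$ is upper semicontinuous on $(t_0,1]$.

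As $t$ decreases to $t_0$, we have $G\to0$, while $\mu$ tends to a negative limit. By \eqref{eq:theta}, $\theta\to0$, and so $\limsup\varphi\le0$. Consequently $\varphi$ attains a positive maximum at some $t\in(t_0,1]$. We fix this $t$.

\medskip\noindent\emph{Derivatives.}
For a function $F$ of time, let $\dot F$ be $t$ times its left derivative at $t$. At times $\tau$ slightly below $t$, the largest value is still $m$, and every smaller value $x$ has probability $\Pr(X=x)/\tau$. So the dot derivative of the law is the point mass at $m$ minus the law itself. For fixed $x$, the product rule gives
\[
\dot\mu=m-\mu,\qquad \dot N_i(x)=i\bigl(N_{i-1}(x+m)-N_i(x)\bigr).
\]
Write $N=N_j(m)$, and let $q$ be given by Lemma~\ref{lem:link} for $X^{(t)}$. Then $\dot G=k(N-G)$, and Lemma~\ref{lem:link}(a) gives
\begin{equation}\label{eq:sdot}
\dot s=j\Bigl(\frac{N_{j-1}(2m)-N_{j-1}(m)}m-s\Bigr)\ \ge\ j(q-s).
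\end{equation}
Also
\[
\dot D=k(N-G)-j\bigl(N_{j-1}(m)-N_j(0)\bigr)=N-G+j\bigl(N-N_{j-1}(m)-D\bigr),
\]
so when $\mu>0$, Lemma~\ref{lem:link}(b) gives
\begin{equation}\label{eq:Pdot}
\dot P\ \ge\ j(q-P)+\frac{N-G-(m-\mu)P}\mu .
\end{equation}

Put $a=1-\theta$. Multiplying $X$ by a positive constant does not affect $\theta$, $s$, $P$ or the assertions of Lemma~\ref{lem:link}. By \eqref{eq:theta} we may thus assume that, at time $t$,
\[
G=k\theta^k,\qquad\mu=1-ka=\theta-ja .
\]
Let $y=m+j\mu$. Differentiating $\Gamma_k(\theta)=k\mu/G$ gives
\[
\frac{kja}{\theta^{k+1}}\,\dot\theta=\frac kG\Bigl(y-\frac{k\mu N}G\Bigr).
\]
So the dot derivative of $\theta^j$ is
\begin{equation}\label{eq:T}
T:=j\theta^{j-1}\dot\theta=\frac{\theta^ky-\mu N}{ka\theta}.
\end{equation}
Define
\[
\xi=N-G-(m-\mu)\theta^j,\qquad W=N-\theta^jy=\xi+kja\theta^j .
\]
Lemma~\ref{lem:link}(c) says that $qW\ge ja\theta^{j-1}N$, and in particular $W>0$. Since
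\[
\theta^ky-\mu N=jaN-\theta W\le(q\theta^{1-j}-\theta)W ,
\]
we obtain
\begin{equation}\label{eq:Tbound}
T\ \le\ \frac W{ka\theta^j}(q-\theta^j)=j(q-\theta^j)+\frac{\xi(q-\theta^j)}{ka\theta^j}.
\end{equation}

\medskip\noindent\textbf{Claim.} If $\xi\le0$, then $T\le j(q-\theta^j)$. If $\xi>0$ and $\mu>0$, then $T\le j(q-\theta^j)+\xi/\mu$.

Suppose that $\xi\le0$. We first check that $\mu N\le\theta^ky$. If $\mu\le0$, this follows from $N\ge\E N_j(X^{(t)})=k\theta^k$ and $y\ge k\mu$. If $\mu>0$, then $\xi\le0$, $m\ge\mu$ and $\mu\le\theta$ give
\[
\mu N\le k\mu\theta^k+(m-\mu)\mu\theta^j\le k\mu\theta^k+(m-\mu)\theta^k=\theta^ky .
\]
Hence $T\ge0$ by \eqref{eq:T}. As $W>0$, the inequality in \eqref{eq:Tbound} forces $q\ge\theta^j$. The last term of \eqref{eq:Tbound} is therefore nonpositive.

Now suppose that $\xi>0$ and $\mu>0$. Bernoulli's inequality gives $\theta^j\ge1-ja\ge\mu$ and $q-\theta^j\le1-\theta^j\le ka$. So the last term of \eqref{eq:Tbound} is at most $\xi/\mu$. This proves the claim.

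\medskip\noindent\emph{The contradiction.}
By the definitions of $s$ and $D$,
\begin{equation}\label{eq:id}
N-G=ms-D .
\end{equation}

Suppose first that $\mu\le0$, or that $\mu>0$ and $s\le P$. Then $\varphi(t)=\theta^j-s$, so $s<\theta^j$. Moreover $D\ge\mu s$. For $\mu>0$ this is the assumption, and for $\mu\le0$ it follows from $D\ge N_j(\mu)-N_j(0)\ge\mu s$, by Lemma~\ref{lem:basic}(i) and convexity. By \eqref{eq:id},
\[
\xi\le N-G-(m-\mu)s=\mu s-D\le0 .
\]
The claim and \eqref{eq:sdot} now give $\dot s>j(q-\theta^j)\ge T$. So $\theta^j-s$ has a negative left derivative at $t$. Since $\varphi\ge\theta^j-s$ everywhere, with equality at $t$, this contradicts the maximality of $\varphi(t)$.

In the remaining case $\mu>0$ and $P<s$. Then $\varphi(t)=\theta^j-P$, so $P<\theta^j$. The quantity $N-G-(m-\mu)P$ is at least $\xi$, and by \eqref{eq:id} it equals $m(s-P)>0$. Thus \eqref{eq:Pdot} and the claim give
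\[
\dot P>j(q-\theta^j)+\xi_+/\mu\ge T .
\]
So $\theta^j-P$ has a negative left derivative at $t$. Since $\varphi\ge\theta^j-P$ near $t$, with equality at $t$, this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By continuity we may assume that $\mu>0$. Let $\theta=\theta_k(X)$ and $a=1-\theta$. By \eqref{eq:theta}, $0\le a<\frac1k$ and
\[
\frac{\E(S_k)_+}k=\frac{\mu\theta^k}{1-ka}.
\]
Lemma~\ref{lem:main}(ii) gives
\[
\E(S_{k-1})_+\le\frac{k\mu\theta^k}{1-ka}-\mu\theta^{k-1}=(k-1)\frac{\mu\theta^{k-1}}{1-ka}.
\]
The left side of the required inequality is therefore at least
\[
\frac{\mu\theta^{k-1}\bigl(\theta-(1-\delta)\bigr)}{1-ka}=\mu\,\frac{(1-a)^{k-1}(\delta-a)}{1-ka}\ \ge\ f_k(\delta)\,\mu .\qedhere
\]
\end{proof}

We now return to hypergraphs. For the rounding in Section~\ref{sec:cycles} we must be able to prescribe degrees that are only approximately equal.

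\begin{thm}\label{thm:robust}
Let $k\ge2$ and $\frac1k<\delta'<\delta<1$. There are $\eta>0$ and $n_0$ such that the following holds. Let $H$ be a $k$-graph on $n\ge n_0$ vertices with $\delta_{k-1}(H)\ge\delta n$, and let real numbers $r_v$ satisfy $|r_v-f_k(\delta')\Delta|\le\eta\Delta$ for all $v\in V(H)$. Then $H$ has a weighting $w$ with $d_w(v)=r_v$ for all $v$, in which at most $n$ edges have weight strictly between $0$ and $1$.
\end{thm}

\begin{proof}
Put $f=f_k(\delta')$, $\eta_1=(\delta-\delta')/(4k)$ and $\eta=f\eta_1/2$, and let $n\ge k^2/\eta_1$. Fix $y:V(H)\to\mathbb R$. Choose $v_1,\dots,v_k\in V(H)$ independently and uniformly. Let $X=y(v_1)$ and $S_i=y(v_1)+\dots+y(v_i)$. Let $B$ be the event that $\{v_1,\dots,v_k\}$ is not an edge, which includes the case of a repeated vertex. Define
\[
\Psi(y)=\frac1{n\Delta}\sum_{e\in E(H)}y(e)_+=\frac1k\,\E\bigl[(1-\mathbf1_B)(S_k)_+\bigr].
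\]
We have $\sum_vr_vy(v)\le n\Delta(f\mu+\eta\E|X|)$. By Lemma~\ref{lem:dual} it is therefore enough to prove
\begin{equation}\label{eq:goal}
\Psi(y)\ge f\mu+\eta\,\E|X| .
\end{equation}

Suppose first that $\mu\ge0$. By Lemma~\ref{lem:basic}(iii) and symmetry,
\[
\frac1k\,\E\bigl[\mathbf1_B(S_k)_+\bigr]\le\frac1{k-1}\,\E\bigl[\mathbf1_B(S_{k-1})_+\bigr].
\]
Conditioned on distinct $v_1,\dots,v_{k-1}$, the event $B$ has probability at most $1-\delta$. For any $h$ and any $i\ne i'$, we have $\E\bigl[|y(v_h)|\,\mathbf1_{v_i=v_{i'}}\bigr]=\E|X|/n$. So the outcomes with a repetition among $v_1,\dots,v_{k-1}$ contribute at most $k^2\E|X|/n$ to the right side. Hence
\begin{align}
\Psi(y)&\ge\frac{\E(S_k)_+}k-(1-\delta)\frac{\E(S_{k-1})_+}{k-1}-\eta_1\E|X|\notag\\
&\ge f\mu+(\delta-\delta')\frac{\E(S_{k-1})_+}{k-1}-\eta_1\E|X|\ \ge\ f\mu+\eta_1\E|X|,\label{eq:pos}
\end{align}
by Theorem~\ref{thm:ineq} for $\delta'$ and by Lemma~\ref{lem:basic}(ii). This implies \eqref{eq:goal}.

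If $\mu<0$, apply \eqref{eq:pos} to the function $y-\mu$, which has mean zero. This gives
\[
\Psi(y)+|\mu|\ge\Psi(y-\mu)\ge\eta_1\E|X-\mu|\ge\eta_1\E|X|-|\mu| .
\]
Since $\Psi(y)\ge0$ and $f\le1$, we conclude that $\Psi(y)\ge\frac f2\Psi(y)\ge f\mu+\eta\,\E|X|$.
\end{proof}

\section{From fractional regularity to Hamilton cycles}\label{sec:cycles}

\subsection{Regular subgraphs}

When $\delta>\frac12$, any two links share many sets. This lets us move one unit of degree from any vertex to any other, and so remove the rounding errors.

\begin{lem}\label{lem:round}
Let $k\ge3$ and $\frac12<\delta'<\delta<1$, and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\delta n$ has a spanning subgraph in which all degrees equal $r=k\lfloor f_k(\delta')\Delta/k\rfloor$.
\end{lem}

\begin{proof}
Put $\delta''=(\delta+\delta')/2$. Let $\eta$ be given by Theorem~\ref{thm:robust} for the pair $\delta'<\delta''$, and put $\beta=\frac14\min\{\eta,\delta-\delta''\}$.

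\medskip\noindent\emph{Reserving edges.}
Every vertex of $H$ has degree at least $\binom{n-1}{k-2}\delta n/(k-1)=(\delta-o(1))\Delta$, and there are at most $\Delta$ sets of $k-1$ vertices. So for distinct $u,v$ there are at least $(2\delta-1-o(1))\Delta$ sets $Z$ of size $k-1$ for which both $Z\cup\{u\}$ and $Z\cup\{v\}$ are edges.

Assign each edge independently to $R_0$ with probability $\beta$, to $R_1$ with probability $\beta$, and otherwise to $H'$. Since $k\ge3$, we have $\Delta/n\to\infty$. The Chernoff bounds and a union bound over polynomially many events give an outcome in which
\begin{enumerate}
\item[(a)] $\delta_{k-1}(H')\ge\delta''n$;
\item[(b)] $d_{R_1}(v)\le2\beta\Delta$ for every vertex $v$;
\item[(c)] for all distinct $u,v$, more than $kn$ sets $Z$ of size $k-1$ satisfy $Z\cup\{u\}\in E(R_1)$ and $Z\cup\{v\}\in E(R_0)$.
\end{enumerate}

\noindent\emph{Rounding.}
Put $r_v=r-d_{R_1}(v)$. By (b), $|r_v-f_k(\delta')\Delta|\le k+2\beta\Delta\le\eta\Delta$. By (a) and Theorem~\ref{thm:robust}, $H'$ has a weighting with degrees $r_v$ and at most $n$ fractional weights. Its total weight is $rn/k-e(R_1)$, which is an integer. We can therefore round each fractional weight to $0$ or $1$ while keeping the total.

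Let $F$ consist of $R_1$ and the edges of $H'$ that now have weight $1$. Then
\[
\sum_vd_F(v)=rn,\qquad\sum_v|d_F(v)-r|\le kn .
\]

\noindent\emph{Correcting the degrees.}
While $F$ is not regular, choose $u$ and $v$ with $d_F(u)>r>d_F(v)$. Take a set $Z$ as in (c) such that neither $Z\cup\{u\}$ nor $Z\cup\{v\}$ was used in an earlier step, and replace $Z\cup\{u\}$ by $Z\cup\{v\}$ in $F$. Only the degrees of $u$ and $v$ change, and $\sum_x|d_F(x)-r|$ drops by two. There are thus at most $kn/2$ steps, and they use at most $kn$ edges. For given $u$ and $v$, each used edge rules out at most one set $Z$. So by (c) a suitable $Z$ always exists, and the process ends with all degrees equal to $r$.
\end{proof}

\subsection{The space barrier}

\begin{lem}\label{lem:barrier}
Let $k\ge2$ and $\frac1k<\delta<1$. For all large $n$ there is an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\delta n$ and $\reg^*(H)\le(f_k(\delta)+o(1))\binom{n-1}{k-1}$.
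\end{lem}

\begin{proof}
Let $a$ attain the minimum in \eqref{eq:f}. Split the vertex set into $A$ and $B$ with $|A|=\lfloor an\rfloor$, and identify $B$ with the cyclic group of order $|B|$. Since $a<\delta<1$, for large $n$ we can choose $C\subseteq B$ with $|C|=\lceil\delta n\rceil-|A|+k$. The edges of $H$ are the $k$-sets meeting $A$ and the $k$-subsets of $B$ whose sum lies in $C$.

A set of $k-1$ vertices meeting $A$ lies in $n-k+1\ge\delta n$ edges. One inside $B$ lies in at least $|A|+|C|-(k-1)\ge\delta n$ edges, and in at most $|C|$ edges of $H[B]$. Hence $\delta_{k-1}(H)\ge\delta n$ and $k\,e(H[B])\le\binom{|B|}{k-1}|C|$.

If a weighting $w$ has all degrees equal to $r$, then
\[
r\Bigl(\frac nk-|A|\Bigr)=\sum_{e\in E(H)}w(e)\bigl(1-|e\cap A|\bigr)\le e(H[B]).
\]
Therefore
\[
r\le\binom{|B|}{k-1}\frac{|C|}{n-k|A|}=\Bigl(\frac{(1-a)^{k-1}(\delta-a)}{1-ka}+o(1)\Bigr)\binom{n-1}{k-1}.\qedhere
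\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(v), there is $\delta'\in(\frac12,\delta)$ with $f_k(\delta')\ge f_k(\delta)-\gamma/2$. We may assume that $\gamma<1$. For large $n$, Lemma~\ref{lem:round} gives a spanning subgraph of $H$ with all degrees $k\lfloor f_k(\delta')\Delta/k\rfloor$. Apply Theorem~\ref{thm:JKS} with $\varepsilon=\min\{\delta-\frac12,\gamma/4\}$. Since $\Delta/k\ge\binom nk/n$, we obtain at least
\[
\Bigl(1-\frac\gamma4\Bigr)\Bigl\lfloor\frac{f_k(\delta')\Delta}k\Bigr\rfloor\ \ge\ \bigl(f_k(\delta)-\gamma\bigr)\frac1n\binom nk
\]
edge-disjoint tight Hamilton cycles. When $(k-\ell)\mid n$, sorting the edges of a tight Hamilton cycle by their starting position modulo $k-\ell$ splits it into $k-\ell$ Hamilton $\ell$-cycles. This proves the lower bound.

If $(k-\ell)\mid k$, every vertex has degree $k/(k-\ell)$ in a Hamilton $\ell$-cycle. So if $H$ has $p$ edge-disjoint Hamilton $\ell$-cycles, then $pk/(k-\ell)\le\reg^*(H)$. For the $k$-graph of Lemma~\ref{lem:barrier} this gives $p\le(f_k(\delta)+o(1))\frac{k-\ell}n\binom nk$.
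\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The upper bound is Lemma~\ref{lem:barrier}. For each $\delta'\in(\frac1k,\delta)$ and all large $n$, Theorem~\ref{thm:robust} with $r_v=f_k(\delta')\Delta$ shows that $\reg^*(H)\ge f_k(\delta')\binom{n-1}{k-1}$. Let $\delta'$ tend to $\delta$ and use Lemma~\ref{lem:basic}(v).
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} is asymptotic, and it requires $\delta$ to be a constant larger than $\frac12$. For graphs the exact answer is known for large order all the way down to Dirac's bound~\cite{KLO,CKLOT}. We do not know an exact version for $k\ge3$. Such a version would have to take parity obstructions into account as the codegree approaches $n/2$.

When $k-\ell$ does not divide $k$, a Hamilton $\ell$-cycle is not regular, and we make no claim that the lower bound in Theorem~\ref{thm:main} is sharp. The best constant is at most $\delta$, as a random $k$-graph shows. For large $k$ it is therefore determined up to an error of order $k^{-2}$. Is it equal to $\delta$?

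The packing problem also makes sense under minimum $d$-degree conditions with $d<k-1$. Lemma~\ref{lem:dual} still applies, but the codegree condition entered our proof through Lemma~\ref{lem:basic}(iii), and we do not know a sharp replacement for that step.

Finally, Lemma~\ref{lem:main}(i) is related to the tail bounds mentioned in Section~\ref{sec:intro}. For $\mu=0$ it reads
\[
\frac1m\int_0^m\Pr(S_{k-1}>-x)\,dx\ \ge\ \Bigl(1-\frac1k\Bigr)^{k-1}.
\]
Bounding the integrand by its value at $x=m$ recovers the identically distributed, finitely valued case of the sharp form of Feige's inequality in~\cite{Fu}. The induction through the link of the largest value may be useful for other inequalities in which the summands must have a common distribution.

\begin{thebibliography}{99}

\bibitem{AFHRRS}
N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, J. Combin. Theory Ser. A 119 (2012) 1200--1215.

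\bibitem{CSW}
C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables, preprint, arXiv:2610.16203, 2026.

\bibitem{CKO}
D. Christofides, D. K\"uhn and D. Osthus, Edge-disjoint Hamilton cycles in graphs, J. Combin. Theory Ser. B 102 (2012) 1035--1060.

\bibitem{CKLOT}
B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the $1$-factorization and Hamilton decomposition conjectures, Mem. Amer. Math. Soc. 244 (2016), no. 1154.

\bibitem{Feige}
U. Feige, On sums of independent random variables with unbounded variance and estimating the average degree in a graph, SIAM J. Comput. 35 (2006) 964--984.

\bibitem{FKS}
A. Ferber, M. Krivelevich and B. Sudakov, Counting and packing Hamilton $\ell$-cycles in dense hypergraphs, J. Comb. 7 (2016) 135--157.

\bibitem{Fu}
W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, preprint, arXiv:2607.23980, 2026.

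\bibitem{GKO}
S. Glock, D. K\"uhn and D. Osthus, Extremal aspects of graph and hypergraph decomposition problems, in: Surveys in Combinatorics 2021, Cambridge University Press, 2021, 235--266.

\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski, Random graphs, Wiley, New York, 2000.

\bibitem{JKS}
F. Joos, M. K\"uhn and B. Sch\"ulke, Decomposing hypergraphs into cycle factors, arXiv:2104.06333, 2021.

\bibitem{Kat}
P. Katerinis, Minimum degree of a graph and the existence of $k$-factors, Proc. Indian Acad. Sci. Math. Sci. 94 (1985) 123--127.

\bibitem{KLO}
D. K\"uhn, J. Lapinskas and D. Osthus, Optimal packings of Hamilton cycles in graphs of high minimum degree, Combin. Probab. Comput. 22 (2013) 394--416.

\bibitem{LLYZ}
H. Lin, H. Lu, F. Yuan and X. Zhao, A local spectral condition for perfect matchings in $3$-graphs, preprint, arXiv:2604.13726, 2026.

\bibitem{Ling}
Z. Ling, On Samuels' conjecture, preprint, arXiv:2608.18392, 2026.

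\bibitem{LO}
P. Liu and S. O, Exact local spectral thresholds for perfect matchings in $3$-graphs and $3$-partite $3$-graphs, preprint, arXiv:2609.26832, 2026.

\bibitem{LY}
H. Lu and F. Yuan, A spectral condition for perfect matchings in $3$-partite $3$-graphs, preprint, arXiv:2606.15771, 2026.

\bibitem{MS}
A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, preprint, arXiv:2610.10380, 2026.

\bibitem{NW}
C. St. J. A. Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in: Studies in Pure Mathematics, Academic Press, London, 1971, 157--183.

\bibitem{RRS}
V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, Combinatorica 28 (2008) 229--260.

\bibitem{Sch}
A. Schrijver, Theory of linear and integer programming, Wiley, Chichester, 1986.

\bibitem{VT}
N. Vlassis and P. S. Thomas, An exact distribution-free test for means of nonnegative random variables, preprint, arXiv:2607.08415, 2026.

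\end{thebibliography}
\end{document}
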